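\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OMv}{\textsf{OMv}\xspace}
\newcommand{\OuMv}{\textsf{OuMv}\xspace}
\newcommand{\uMv}{\textsf{uMv}\xspace}
\newcommand{\oo}{\tilde{\tilde{o}}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\poly}{poly}

\title{Simplifying the Hardness of Online Vector-Matrix-Vector
Multiplication via One Query per Block}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{Online Boolean Matrix-Vector Multiplication} (\OMv), a matrix $M$ is
multiplied with vectors $v$ that are revealed one at a time. In the variant
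\OuMv, each round reveals two vectors $u,v$ and asks only for the bit
$u^\top Mv$. Henzinger, Krinninger, Nanongkai, and Saranurak [STOC'15]
conjectured that \OMv needs essentially cubic time. Their main theorem deduces
that the naive algorithm for \OuMv is essentially optimal, even for rectangular
matrices and after arbitrary polynomial preprocessing.

We prove this theorem in full with a single reduction. If $Mv$ is accumulated
block by block, then at most $n$ blocks change the partial result, and one
\OuMv query tells whether the next block will. We multiply those blocks
naively and skip the others. No witness search, rollback, or intermediate
problem is needed.
\end{abstract}

\section{Introduction}

An instance of \emph{Online Boolean Matrix-Vector Multiplication} (\OMv) starts
with an $n\times n$ Boolean matrix $M$ and continues for $n$ rounds. Round $t$
reveals a vector $v^t$, and the product $Mv^t$ is due before the next round
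begins. Multiplying directly costs $O(n^3)$ time overall. Williams~\cite{Wil07}
saved a factor of $\log^2 n$, and Larsen and Williams~\cite{LW17} saved a factor
of $2^{\Omega(\sqrt{\log n})}$. Henzinger, Krinninger, Nanongkai, and
Saranurak~\cite{HKNS15} proposed that no polynomial factor can be saved.

\begin{conjecture}[\OMv Conjecture \cite{HKNS15}]\label{conj}
No randomized algorithm with error probability at most $1/3$ solves \OMv in
total time $O(n^{3-\epsilon})$ for a constant $\epsilon>0$.
\end{conjecture}

The recent refutation of the 3SUM and APSP hypotheses leaves this conjecture
unaffected~\cite{AV26}.

\subsection{\OMv-Hardness of \OuMv}

Most lower bounds for dynamic problems in~\cite{HKNS15} start from a problem
with one-bit answers. In \OuMv, an $n_1\times n_2$ matrix $M$ is preprocessed,
and then $u^\top Mv$ must be reported for each of $n_3$ online pairs $(u,v)$.
The main theorem of that paper \cite[Theorem~2.7]{HKNS15}\footnote{Statement
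numbers refer to the arXiv version of~\cite{HKNS15}.} says that, under
Conjecture~\ref{conj}, polynomial preprocessing cannot bring the cost of these
queries polynomially below $n_1n_2n_3$.

We give a simpler proof of this theorem (Theorem~\ref{thm:main}). It rests on
three observations about the naive way of computing $Mv$, which starts from
$w=0$ and ORs the contribution of each block of $M$ into $w$.
(1)~At most $n$ blocks change $w$, because $w$ has $n$ bits and none of them
returns to $0$.
(2)~One \OuMv query, with the complement of $w$ as its left vector, decides
whether a given block would change $w$.
(3)~If blocks have at most $\sqrt n$ entries, then multiplying $n$ of them
naively costs only $O(n^{3/2})$ time.

The blocks must be small in any case, to make polynomial preprocessing
affordable, and they may have whatever shape the \OuMv algorithm requires.
One choice of blocks therefore deals with the preprocessing, the rectangular
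dimensions, and the passage from one output bit to $n$ output bits.
Table~\ref{tab} compares the two proofs.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|}
\hline
 & \cite{HKNS15} & This paper\\
\hline\hline
Reductions composed & 4 & 1\\
Decompositions into blocks & 3 & 1\\
Intermediate problems & rectangular \OMv, witness listing & none\\
Queries per block and vector & $1+O(\log n)$ per witness & exactly 1\\
Binary search & yes & no\\
Rolling back the algorithm & yes & no\\
Majority votes & in each reduction & once\\
\hline
\end{tabular}
\caption{The ingredients of the two proofs of the main theorem.}\label{tab}
\end{table}

\subsection{Discussions}

\paragraph{One Query vs.\ Witness Listing.}
The original proof first extends the hardness of \OMv to rectangular matrices
and polynomial preprocessing \cite[Lemmas~2.3 and~2.5]{HKNS15}. It then uses
binary search to list the \emph{witnesses} of a pair $(u,v)$, that is, the rows
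$i$ with $u_i=(Mv)_i=1$. The extra queries can exhaust an instance of the
algorithm, which must then be rolled back \cite[Lemma~2.10]{HKNS15}. Finally,
it applies witness listing to blocks with $n_2$ entries each
\cite[Lemma~2.11]{HKNS15}.

Later accounts retain parts of this structure. Larsen and
Williams~\cite[Section~2]{LW17} summarize the square case, with
$\sqrt n\times\sqrt n$ blocks and follow-up queries to the blocks that answer
$1$. Nanongkai's lectures~\cite{Nan18} treat polynomial preprocessing as a
separate theorem. With $\sqrt n\times\sqrt n$ blocks, multiplying $n$ blocks
naively would cost $n^2$ and save nothing. With the small blocks that the
preprocessing calls for, this cost is negligible, and the follow-up queries can
be dropped.

\paragraph{Earlier Ideas vs.\ New Ones.}
Querying blocks only on the outputs that are still unknown, and charging each
positive answer to a new output, is the method of Vassilevska Williams and
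Williams~\cite{VW10} for reducing matrix products to triangle detection. It was
carried over to \OMv in~\cite{HKNS15}, which is also our source for absorbing
preprocessing with small blocks. Searching a small group exhaustively after a
positive test is a familiar device too. It is used, for example, to list
orthogonal pairs in~\cite{LW17} and to locate minima in~\cite{HP25}. Our
contribution is to combine these ideas so that one loop replaces the whole
chain of reductions. We know of no earlier account in this form, although an
argument this elementary may have been noticed before.

\paragraph{Remark on the Error Probability.}
Errors can be counted per answer or per sequence. We take the convention that
makes the theorem strongest. From an \OuMv algorithm with error probability
$1/3$ we require only that, on every input fixed in advance, each single answer
is right with probability at least $2/3$. The \OMv algorithm that we build gets
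all $n$ products right with probability at least $2/3$.

\subsection{Notation}

Products are taken over the Boolean semiring, and $\neg$ and $\vee$ act
entrywise. For index sets $I$ and $J$, we write $w_I$ and $M_{I,J}$ for the
corresponding subvector and submatrix. The symbol $\tilde O$ suppresses
polylogarithmic factors. Algorithms run on the word RAM, and separate instances
of an algorithm have their own memory and coins. Time bounds hold for all inputs
and all coin tosses.\footnote{Expected time is covered as well. Stopping an
algorithm at ten times its time bound raises its error probability to at most
$1/3+1/10<1/2$, which changes only a constant in the majority vote below.}

\begin{definition}[$\oo$ Notation \cite{HKNS15}]
A function is $\oo(n_1n_2n_3)$ if, for some constant $\epsilon>0$, it is
$O\bigl(n_1n_2n_3\,(n_1^{-\epsilon}+n_2^{-\epsilon}+n_3^{-\epsilon})\bigr)$.
Likewise, $\oo(n_1n_2)$ means
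$O\bigl(n_1n_2\,(n_1^{-\epsilon}+n_2^{-\epsilon})\bigr)$.
\end{definition}

\subsection{Organization}

Section~\ref{sec:main} contains the entire proof of the main theorem.
Section~\ref{sec:variants} derives the other forms of hardness that are used
for dynamic lower bounds in~\cite{HKNS15}. Section~\ref{sec:further} discusses
the exponent of the reduction.

\section{The Online Vector-Matrix-Vector Multiplication Problem}
\label{sec:main}

\begin{definition}[$\gamma$-\OuMv \cite{HKNS15}]
An algorithm for \OuMv receives parameters $n_1,n_2,n_3$ and preprocesses an
$n_1\times n_2$ matrix $M$. It then receives $n_3$ pairs $(u,v)$ and must
report $u^\top Mv$ for each pair before it sees the next one. The time spent on
the pairs is the \emph{computation time}, and adding the preprocessing time
gives the \emph{total time}. For a constant $\gamma>0$, the problem
$\gamma$-\OuMv is the restriction to $n_1=\lfloor n_2^\gamma\rfloor$.
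\end{definition}

\begin{theorem}\label{thm:main}
Assume Conjecture~\ref{conj}, and let $\gamma>0$ be a constant. Then no
algorithm with error probability at most $1/3$ solves $\gamma$-\OuMv in total
time $\poly(n_1,n_2)+\oo(n_1n_2n_3)$. In particular, none has preprocessing
time $\poly(n_1,n_2)$ and computation time $\oo(n_1n_2n_3)$.
\end{theorem}

The last sentence is \cite[Theorem~2.7]{HKNS15}. We first give the reduction
for an arbitrary block size and then choose the size.

\begin{lemma}\label{lem:main}
Let $1\le a,b\le n$. If an algorithm $\cA$ solves \OuMv with parameters $a,b,n$
in total time $T$ with error probability at most $1/3$, then \OMv on
$n\times n$ matrices can be solved with error probability at most $1/3$ in time
\[
  \tilde O\Bigl(\frac{n^2}{ab}\,\bigl(T+n(a+b)\bigr)+n^2ab\Bigr).
\]
\end{lemma}

\begin{proof}
Cover $M$ by $\lceil n/a\rceil\lceil n/b\rceil=O(n^2/(ab))$ blocks $M_{I,J}$ of
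size exactly $a\times b$, allowing overlaps at the boundary. Preprocess each
block with its own instance of $\cA$. When a vector $v$ arrives, start with
$w=0$, execute
\[
  \textbf{if }\ (\neg w_I)^\top M_{I,J}\,v_J=1\ \textbf{ then }\
  w_I\gets w_I\vee M_{I,J}\,v_J
\]
for every block in a fixed order, and output $w$. The test is one query to the
block's instance of $\cA$. The assignment is computed naively in $O(ab)$ time.

Suppose first that $\cA$ never errs. If every assignment were executed, the
output would be $Mv$, since the blocks cover $M$. The test succeeds exactly
when some row $i\in I$ has $w_i=0$ and $(M_{I,J}v_J)_i=1$, that is, exactly
when the assignment would change $w$. This has two consequences. The skipped
assignments have no effect, so the output is $Mv$. Each executed assignment
turns a $0$ of $w$ into a $1$, so at most $n$ are executed per vector.

Over all $n$ vectors, the assignments thus cost $O(n^2ab)$ time, which also
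pays for extracting the blocks and writing the outputs. Each instance of $\cA$
receives exactly $n$ pairs, so it costs $T$, plus $O(n(a+b))$ for writing down
the pairs. This gives the stated time bound.

If $\cA$ may err, keep $s$ independent instances per block, where $s$ is the
least odd integer with $s\ge18\ln(3n^3)$, and decide each test by majority.
Ignore any assignments after the $n$-th one for a vector, so that the time
bound always holds. The pairs queried in the error-free execution depend only
on $M,v^1,\dots,v^n$. If we feed these fixed pairs to the instances, then by
Hoeffding's inequality each majority is wrong with probability at most
$e^{-s/18}\le1/(3n^3)$. There are at most $n^3$ tests, so with probability at
least $2/3$ the coins are such that all majorities are right. For such coins,
induction over the tests shows that the actual execution coincides with the
error-free one.
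\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose such an algorithm exists. Since $n_1\le n_2^\gamma$, its total time is
\[
  O\bigl(n_2^d+n_1n_2n_3\,(n_1^{-\epsilon}+n_2^{-\epsilon}+n_3^{-\epsilon})\bigr)
\]
for some constants $d\ge1+\gamma$ and $0<\epsilon\le1$. Given an \OMv instance
of size $n$, set
\[
  b=\lfloor n^{1/(2d)}\rfloor,\qquad a=\lfloor b^\gamma\rfloor,\qquad
  m=\min\{a,b\}.
\]
Then $ab\le b^d\le\sqrt n$ and $m=n^{\Omega(1)}$. With parameters $a,b,n$, the
algorithm takes total time $T=O(\sqrt n+abn/m^\epsilon)$. Because
$\sqrt n\le n(a+b)\le 2abn/m$, we have $T+n(a+b)=O(abn/m^\epsilon)$.
Lemma~\ref{lem:main} now solves \OMv in time
\[
  \tilde O\bigl(n^3/m^\epsilon+n^{5/2}\bigr)=n^{3-\Omega(1)},
\]
which contradicts Conjecture~\ref{conj}.
\end{proof}

\section{Hardness for Variants of the Problem}\label{sec:variants}

The results of this section are consequences of Theorem~\ref{thm:main} and play
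no part in its proof. All algorithms here have error probability at most $1/3$.

\subsection{\OMv with Polynomial Preprocessing and Rectangular Matrices}

Define $\gamma$-\OMv in the same way as $\gamma$-\OuMv, except that each round
reveals only $v$ and asks for $Mv$. Its hardness is a step of the original
proof \cite[Theorem~2.2]{HKNS15}. For us it is a corollary.

\begin{corollary}
Under Conjecture~\ref{conj}, for every constant $\gamma>0$, no algorithm solves
$\gamma$-\OMv with preprocessing time $\poly(n_1,n_2)$ and computation time
$\oo(n_1n_2n_3)$.
\end{corollary}

\begin{proof}
Given $Mv$, we obtain $u^\top Mv$ in $O(n_1)$ time. Such an algorithm would
therefore solve $\gamma$-\OuMv with additional time
$O(n_1n_3)=\oo(n_1n_2n_3)$, contradicting Theorem~\ref{thm:main}.
\end{proof}

\subsection{\OuMv with a Prescribed Number of Pairs}

In Theorem~\ref{thm:main}, as in~\cite{HKNS15}, the parameter $n_3$ is part of
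the input. A reduction to a dynamic problem often supplies an algorithm for just
one value, such as $n_3=n_2$ or $n_3=1$. The case $n_3=1$ is called
$\gamma$-\uMv. Such algorithms are ruled out as well, by the rollback trick of
\cite[Lemma~2.10]{HKNS15}.

\begin{lemma}\label{lem:batch}
If \OuMv with parameters $n_1,n_2,r$ can be solved with preprocessing time $p$
and computation time $c$, then for every $n_3$, \OuMv with parameters
$n_1,n_2,n_3$ can be solved in total time $O(p+(n_3/r+1)\,c)$.
\end{lemma}

\begin{proof}
Preprocess once and answer the pairs in batches of at most $r$. During a batch,
log the old content of every cell that is overwritten. Afterwards, undo these
writes in $O(c)$ time to restore the state after preprocessing. On a fixed
input, each batch is distributed as (a prefix of) an execution of the given
algorithm, so each answer is right with probability at least $2/3$.
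\end{proof}

\begin{corollary}\label{cor:fixed}
Assume Conjecture~\ref{conj}. Let $\gamma,\epsilon>0$ be constants, and let
$r=r(n_2)\le\poly(n_2)$ be a positive integer computable in $\poly(n_2)$ time.
No algorithm solves $\gamma$-\OuMv for $n_3=r$ with preprocessing time
$\poly(n_1,n_2)$ and computation time $O(n_1n_2^{1-\epsilon}r)$. In particular,
with polynomial preprocessing,
\begin{enumerate}
\item $\gamma$-\uMv cannot be solved in computation time $\oo(n_1n_2)$
      {\normalfont\cite[Corollary~2.8]{HKNS15}}, and
\item if $r=n_2^{\Omega(1)}$, then $\gamma$-\OuMv for $n_3=r$ cannot be solved
      in computation time $\oo(n_1n_2r)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:batch}, such an algorithm handles every $n_3$ in total time
\[
  \poly(n_1,n_2)+O\bigl(n_1n_2^{1-\epsilon}(n_3+r)\bigr)
  =\poly(n_1,n_2)+\oo(n_1n_2n_3),
\]
contradicting Theorem~\ref{thm:main}. For the two special cases, note that
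$n_1=\Omega(n_2^\gamma)$, so saving a power of $n_1$ saves a power of $n_2$. In
the second case the same holds for $r$.
\end{proof}

\section{Further Discussions}\label{sec:further}

\subsection{The Exponent of the Reduction}

The simplification has a small quantitative price, which does not affect any
statement above. Suppose that \OuMv on $k\times k$ matrices takes
$O(k^{2-\epsilon})$ time per pair, where $0<\epsilon\le1$, and that
preprocessing is negligible. Lemma~\ref{lem:main} with $a=b=k$ solves \OMv in
time $\tilde O(n^3k^{-\epsilon}+n^2k^2)$, which is
$\tilde O(n^{3-\epsilon/(2+\epsilon)})$ for
$k=\lfloor n^{1/(2+\epsilon)}\rfloor$. Witness listing gives the slightly
better bound $\tilde O(n^{3-\epsilon/2})$ \cite[Lemma~2.11]{HKNS15}.

\subsection{Open Problems}

Both reductions lose at least half of the saving $\epsilon$. We do not know
whether a black-box reduction can keep all of it, or whether $\epsilon/2$ can be
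reached with a single query per block.

\end{document}
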